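\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{\overline{K}}
\newcommand{\kinf}{K_{\infty}}
\newcommand{\gk}{G_K}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{cont}}}
\newcommand{\GC}{\mathrm{Rep}_{\mathbb{C}_p}G_K}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ll}{\mathfrak{g}_{K_{\infty}}}
\newcommand{\DS}{D_{\mathrm{Sen}}}
\newcommand{\X}{\mathfrak{X}}

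\begin{document}

\title[A short proof of Ohkubo's comparison theorem]{A short proof of Ohkubo's comparison theorem in Sen's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a complete discrete valuation field of mixed characteristic whose residue field has a finite $p$-basis, Ohkubo identified the Galois cohomology of a $\cp$-representation with the Lie algebra cohomology of its Sen module. We give a short proof of his theorem. Tensoring with one explicit polynomial ring kills both cohomologies in positive degrees, so the comparison follows from the case of degree zero. The proof uses neither Hyodo's calculation, nor a classification of representations, nor a comparison theorem of Lazard type.
\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $K$ is a complete discrete valuation field of characteristic $0$ whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]=p^d<\infty$. We write $\gk=\Gal(\kbar/K)$, and $\cp$ for the completion of $\kbar$. Fix units $t_1,\dotsc,t_d$ lifting a $p$-basis of $k$, and put
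\[
\kinf=K(\mu_{p^{\infty}},t_1^{p^{-\infty}},\dotsc,t_d^{p^{-\infty}}),\qquad \Gamma=\Gal(\kinf/K),\qquad \g=\mathrm{Lie}(\Gamma),\qquad \Ll=\kinf\otimes_{\qp}\g.
\]

Brinon \cite{Bri} attached to each $\cp$-representation $V$ of $\gk$ a finite dimensional representation $\DS(V)$ of $\Ll$, and he showed that $\kinf\otimes_K V^{\gk}=\DS(V)^{\g}$. Ohkubo \cite{Ohk} extended this to all degrees. Our purpose is to give a simpler proof of his result.

\begin{thm}[Main Theorem]\label{thm:main}
On the category of $\cp$-representations of $\gk$, there is a unique isomorphism of $\delta$-functors
\[
\kinf\otimes_K\Hc^{\bullet}(\gk,-)\cong\HH^{\bullet}(\Ll,\DS(-))
\]
which is the natural map in degree $0$.
\end{thm}

In \cite{Ohk}, the comparison map comes from the effaceability of the right-hand side. This is obtained by classifying the irreducible objects following Fontaine, splitting off the part with integer weights, descending that part to $K$ and applying a lemma of Koszul and Leger. The map is then shown to be bijective by computing both sides, using Hyodo's calculation \cite{Hyo86} with its cup products, and a separate vanishing theorem for the other weights. A more recent method for such comparisons is to prove that the higher locally analytic vectors vanish \cite{Por,RC} and then to apply the extension of Lazard's comparison theorem given in \cite{RJRC}. See \cite[Theorem~7.2]{GPP} for this method in the perfect residue field case.

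We keep Ohkubo's idea of using effaceability, but we efface both sides at once. Let $B$ be the polynomial ring in $d+1$ variables on which $\Gamma$ acts through the Kummer cocycles and the cyclotomic character. We show that $V\otimes B$ is acyclic for $\gk$ and that $\DS(V)\otimes B$ is acyclic for $\Ll$ (Theorem~\ref{thm:acyclic}). One induction on the variables proves both statements. At each step it requires only that the images of the powers of a single operator stabilize. For the Lie algebra this is automatic. For the Galois group it is a short argument with a lattice (Proposition~\ref{prop:descent}), and this is the main point of the paper. In particular, no non-zero higher cohomology group is ever computed.

From $p$-adic Hodge theory we quote only the existence of $\DS$, which is needed to state Theorem~\ref{thm:main}, and two classical theorems of Ax and Tate. They are stated in \S\ref{sec:sen}. The estimates that we need are proved here.

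The ring $B$ is not new. Its first $d$ variables give Hyodo's period ring \cite{Hyo89}, which underlies the $p$-adic Simpson correspondences of \cite{LZ,Gao}. Its last variable is the element $\log t$ of \cite{Col,Fon}. For $d=0$ and $V=\cp(n)$, the Galois acyclicity is deduced from Tate's calculation in \cite[\S1]{CGN}. Comparing group and Lie algebra cohomology through a ring of functions that is acyclic for both is also an old idea; see \cite{Hoch} for unipotent groups.

Sections~\ref{sec:gen}--\ref{sec:sen} are preparatory. We prove the acyclicity in \S\ref{sec:cal} and deduce Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\section*{Notation and convention}
Put $H=\Gal(\kbar/\kinf)$. For a subfield $L$ of $\cp$, we write $\OO_L$ for its ring of integers and $\widehat{L}$ for its completion. We fix compatible systems $(\zeta_{p^n})_n$ of primitive roots of unity and $(t_j^{p^{-n}})_n$ of roots of $t_j$. Tensor products without subscript are over $\qp$.

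The objects of $\GC$ are the finite dimensional $\cp$-vector spaces on which $\gk$ acts continuously and semilinearly. A Banach representation of a profinite group $G$ is a $\qp$-Banach space $M$ with a continuous linear action, and $\Hc^q(G,M)$ is defined by continuous cochains. When $M$ is given as an increasing union of Banach representations $M_n$, we \emph{define} $\Hc^q(G,M)=\varinjlim_n\Hc^q(G,M_n)$. A module is \emph{acyclic} for a group or a Lie algebra if its cohomology vanishes in all degrees $q>0$.

\section{General lemmas}\label{sec:gen}

\begin{dfn}
An endomorphism $T$ of a vector space $E$ has \emph{finite descent} if there is an $m\ge0$ such that $T^nE=T^mE$ for all $n\ge m$.
\end{dfn}

\begin{lem}\label{lem:poly}
Let $E,P$ be $\qp$-vector spaces. Suppose that $T\in\mathrm{End}(E)$ has finite descent and that $\Delta\in\mathrm{End}(P)$ is surjective and locally nilpotent. Then $T\otimes1-1\otimes\Delta$ is surjective on $E\otimes P$.
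\end{lem}
\begin{proof}
Let $m$ be as in the definition, and let $v\in E$, $f\in P$. Choose $h$ with $\Delta^mh=f$, then $n\ge m$ with $\Delta^nh=0$, and then $w$ with $T^nw=T^mv$. In the cokernel we have
\[
v\otimes f=T^mv\otimes h=T^nw\otimes h=w\otimes\Delta^nh=0.\qedhere
\]
\end{proof}

The next lemma is a standard case of the Hochschild--Serre spectral sequence. We prove (i) directly because the coefficients are not discrete.

\begin{lem}\label{lem:step}
${ }$
\begin{enumerate}
\item Let $N$ be a closed normal subgroup of a profinite group $G$ with $G/N\cong\zp$, and let $\gamma$ be a topological generator of $G/N$. Let $M$ be an increasing union of Banach representations of $G$. If $M$ is acyclic for $N$ and $\gamma-1$ is surjective on $M^N$, then $M$ is acyclic for $G$.

\item Let $\mathfrak{n}$ be an ideal of codimension one in a Lie algebra $\mathfrak{h}$, let $\X\in\mathfrak{h}\setminus\mathfrak{n}$, and let $M$ be an $\mathfrak{h}$-module. If $M$ is acyclic for $\mathfrak{n}$ and $\X$ is surjective on $M^{\mathfrak{n}}$, then $M$ is acyclic for $\mathfrak{h}$.
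\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose first that $M$ is a Banach representation. Let $G$ act on the spaces $C(G^{q+1},M)$ of continuous maps by $(gf)(g_0,\dotsc,g_q)=gf(g^{-1}g_0,\dotsc,g^{-1}g_q)$. Give $A^q=C(G^{q+1},M)^N$ the homogeneous differential. A continuous section of $G\to G/N$ gives a continuous $N$-equivariant retraction $G\to N$. By the usual prism homotopy, $A^{\bullet}$ therefore computes $\Hc^{\bullet}(N,M)$.

Sending $f$ to $g\mapsto\bigl((g_1,\dotsc,g_q)\mapsto g^{-1}f(g,gg_1,\dotsc,gg_q)\bigr)$ identifies $A^q$ with $C(G/N,C(G^q,M))$, on which $\gamma$ acts by translation. By Mahler's expansion, every continuous function from $\zp$ to a Banach space has a continuous indefinite sum. Hence $\gamma-1$ is surjective on $A^{\bullet}$. Its kernel is $C(G^{\bullet+1},M)^G$, so for $q>0$ we obtain an exact sequence
\[
\Hc^{q-1}(N,M)\xrightarrow{\gamma-1}\Hc^{q-1}(N,M)\to\Hc^q(G,M)\to\Hc^q(N,M).
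\]
It is functorial in $M$, so it remains exact for increasing unions. This proves (i).

(ii) By \cite[7.5.2]{Wei}, $\HH^{\bullet}(\mathfrak{h},M)=\HH^{\bullet}(\mathfrak{h}/\mathfrak{n},M^{\mathfrak{n}})$. This is the cohomology of the two-term complex $\X:M^{\mathfrak{n}}\to M^{\mathfrak{n}}$.
\end{proof}

\section{$p$-adic extensions and a polynomial ring}\label{sec:ext}
By Cohen's theorem \cite[Ch.~IX, \S2]{Bou}, $K$ has a closed subfield $F$ which contains $t_1,\dotsc,t_d$ and has uniformizer $p$ and residue field $k$. The extension $K/F$ is finite. (Such a subfield also appears in the appendix of \cite{Ohk}.) Consider the Galois extensions of $F$
\[
F_i=F(\mu_{p^{\infty}},t_{i+1}^{p^{-\infty}},\dotsc,t_d^{p^{-\infty}})\quad(0\le i\le d),\qquad F_{d+1}=F.
\]

By Eisenstein's criterion, $\OO_F[\zeta_{p^n}]$ is a discrete valuation ring of rank $p^{n-1}(p-1)$ over $\OO_F$, with residue field $k$. The finite free algebra $\OO_F[\zeta_{p^n}][T_{i+1},\dotsc,T_d]/(T_j^{p^n}-t_j)_{j>i}$ becomes a field modulo $\zeta_{p^n}-1$, because the $t_j$ lift a $p$-basis. So it is again a discrete valuation ring. This has two consequences. First, for $1\le i\le d+1$, the $\OO_{F_i}$-module $\OO_{F_{i-1}}$ is spanned by the set $Y_i$, where
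\[
Y_i=\{t_i^a\mid a\in\mathbb{Z}[1/p],\ 0\le a<1\}\quad(i\le d),\qquad Y_{d+1}=\mu_{p^{\infty}}.
\]
Second, counting degrees, we have an isomorphism
\[
(\chi,s_1,\dotsc,s_d):\Gal(F_0/F)\cong\zp^{\times}\ltimes\zp^d,
\]
where $\chi$ is the cyclotomic character and $g(t_j^{p^{-n}})=\zeta_{p^n}^{s_j(g)}t_j^{p^{-n}}$.

As $\kinf=KF_0$, restriction identifies $\Gamma$ with an open subgroup of $\Gal(F_0/F)$. Fix $c\ge2$ such that $\Gamma$ contains $(1+p^c\zp)\ltimes(p^c\zp)^d$, and define $\gamma_1,\dotsc,\gamma_{d+1}\in\Gamma$ by
\[
\chi(\gamma_i)=1,\quad s_j(\gamma_i)=p^c\delta_{ij}\quad(i\le d);\qquad \chi(\gamma_{d+1})=\exp(p^c),\quad s_j(\gamma_{d+1})=0.
\]
Let $G_i\subset\gk$ be the inverse image of the closed subgroup generated by $\gamma_1,\dotsc,\gamma_i$. Put $\X_i=\log\gamma_i\in\g$, and let $\g_i$ be the $\kinf$-span of $\X_1,\dotsc,\X_i$. We obtain chains of normal subgroups and of ideals
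\[
H=G_0\triangleleft G_1\triangleleft\dotsb\triangleleft G_{d+1},\qquad 0=\g_0\subset\g_1\subset\dotsb\subset\g_{d+1}=\Ll.
\]
The quotient $G_i/G_{i-1}\cong\zp$ is topologically generated by $\gamma_i$. Each $G_i$ is an open subgroup of $\Gal(\kbar/F_i)$; in particular $G_{d+1}$ is open in $\gk$.

The following elementary lemma takes the place of Tate's estimates for normalized traces \cite[\S3.1]{Tate}.

\begin{lem}\label{lem:monomial}
Let $1\le i\le d+1$, $n\ge0$ and $\sigma=\gamma_i^{p^n}$. Then $\sigma$ fixes only finitely many elements of $Y_i$, and every other $y\in Y_i$ satisfies $py\in(\sigma-1)\OO_{F_{i-1}}$.
\end{lem}
\begin{proof}
Say that $y\in Y_i$ has level $m$ if $y=t_i^a$ where $a$ has denominator $p^m$ (for $i\le d$), or if $y$ has order $p^m$ (for $i=d+1$). The finitely many elements of level at most $n+c$ are fixed by $\sigma$. Let $y$ have level $m>n+c$. Then $\tau=\gamma_i^{p^{m-c-1}}$ is a power of $\sigma$ which fixes $\mu_p$ and multiplies $y$ by a primitive $p$-th root of unity. Hence $\sigma y\neq y$ and $\sum_{j=0}^{p-1}\tau^jy=0$. It follows that $py=\sum_{j=0}^{p-1}(1-\tau^j)y\in(\sigma-1)\OO_{F_{i-1}}$.
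\end{proof}

\begin{construction}\label{con:B}
Let $g\in\Gamma$ act on the $\qp$-algebras $P_i=\qp[x_i]$ by
\[
g(x_i)=\chi(g)^{-1}\bigl(x_i+s_i(g)\bigr)\quad(i\le d),\qquad g(x_{d+1})=x_{d+1}+\log\chi(g).
\]
These are actions because $s_i(gh)=s_i(g)+\chi(g)s_i(h)$. Put
\[
B=P_1\otimes\dotsb\otimes P_{d+1}=\qp[x_1,\dotsc,x_{d+1}].
\]
The polynomials of degree at most $n$ in each variable form a finite dimensional continuous representation $B_n$ of $\Gamma$, and $B_0=\qp$. The formulas show that $G_{i-1}$ and $\X_1,\dotsc,\X_{i-1}$ act trivially on $P_i$, and that
\begin{equation}\label{eq:action}
(\gamma_if)(x_i)=f(x_i+p^c),\qquad \X_if=p^c\frac{df}{dx_i}\qquad(f\in P_i).
\end{equation}
\end{construction}

\section{Tate's theorem and Sen's theory}\label{sec:sen}

\begin{thm}[{\cite{Ax}, \cite[\S3.2, Proposition~10]{Tate}}]\label{thm:tate}
${ }$
\begin{enumerate}
\item For a closed subgroup $N$ of $\gk$, the field $\cp^N$ is the completion of $\kbar^N$.
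\item $\cp$ is acyclic for $H$.
\end{enumerate}
\end{thm}

Tate proves (ii) for the absolute Galois group of a totally ramified $\zp$-extension of a complete discrete valuation field with perfect residue field, and $H$ is such a group. Indeed, the completion $\mathbb{K}$ of $K(t_1^{p^{-\infty}},\dotsc,t_d^{p^{-\infty}})$ is discretely valued with perfect residue field. The group $H$ is the absolute Galois group of $\mathbb{K}(\mu_{p^{\infty}})$, which is a totally ramified $\zp$-extension of $\mathbb{K}(\mu_{p^n})$ for large $n$.

We next recall the functor that occurs in Theorem~\ref{thm:main}. For $V\in\GC$, the $\kinf$-vector space $\DS(V)$ consists of the vectors of $V^H$ whose $\Gamma$-orbit spans a finite dimensional $K$-vector space.

\begin{thm}[{\cite[Th\'eor\`emes~1, 2 and \S3.2]{Bri}, with the erratum in \cite[Appendix]{Ohk}}]\label{thm:brinon}
The natural map $\cp\otimes_{\kinf}\DS(V)\to V$ is an isomorphism. Differentiating the action of $\Gamma$ gives a $\kinf$-linear action of $\g$ on $\DS(V)$. For each $v\in\DS(V)$, one has $\gamma v=\sum_{n\ge0}(\log\gamma)^nv/n!$ for all $\gamma\in\Gamma$ close to $1$.
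\end{thm}

It follows that $\DS$ is exact. It also follows that $V\cong\cp^{\dim V}$ as a representation of $H$, so that $V$ is acyclic for $H$. Finally,
\begin{equation}\label{eq:tensor}
\DS(V\otimes B_n)=\DS(V)\otimes B_n,
\end{equation}
since the right-hand side is contained in the left-hand side and has the same dimension.

\begin{lem}[Brinon]\label{lem:zero}
The natural map $\kinf\otimes_KV^{\gk}\to\HH^0(\Ll,\DS(V))$ is an isomorphism.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:brinon}, the target is the space of vectors of $\DS(V)$ with open stabilizer. It is thus a discrete semilinear representation of $\Gamma$ over $\kinf$, and its space of invariants is $V^{\gk}$. Galois descent gives the assertion.
\end{proof}

\section{Vanishing of cohomology}\label{sec:cal}
In this section we prove the following theorem.

\begin{thm}\label{thm:acyclic}
Let $V\in\GC$.
\begin{enumerate}
\item $V\otimes B=\bigcup_nV\otimes B_n$ is acyclic for $\gk$.
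\item $\DS(V)\otimes B$ is acyclic for $\Ll$.
\end{enumerate}
\end{thm}

We need one preparatory result.

\begin{prop}\label{prop:descent}
For $W\in\GC$ and $1\le i\le d+1$, the operator $\gamma_i-1$ has finite descent on $E=W^{G_{i-1}}$.
\end{prop}
\begin{proof}
Put $L=\widehat{F_{i-1}}$ and $L'=\widehat{F_i}$. The field $\cp^{G_{i-1}}$ is finite over $L$ by Theorem~\ref{thm:tate}(i). The dimension of $E$ over this field is at most $\dim_{\cp}W$, since invariant vectors that are linearly independent over the fixed field remain so over $\cp$. Thus $E$ has a finite basis $e_1,\dotsc,e_r$ over $L$. As $L$ is complete, $\Lambda=\bigoplus_l\OO_Le_l$ is a bounded open lattice in the Banach space $E$. The action of $\gamma_i$ on $E$ is $L$-semilinear and $L'$-linear.

By continuity, there is a power $\sigma=\gamma_i^{p^n}$ such that $(\sigma-1)e_l\in p^2\Lambda$ for all $l$. The continuous $L'$-linear operator $U=(\sigma-1)/p$ on $E$ then satisfies
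\[
U(ae_l)\equiv\frac{\sigma(a)-a}{p}\,e_l\pmod{p\Lambda}\qquad(a\in\OO_L).
\]
Let $\Lambda_0$ be the $\OO_{L'}$-module generated by the finitely many vectors $ye_l$ with $y\in Y_i$ and $\sigma y=y$. These vectors are sent into $p\Lambda$ by $U$. The vectors $ye_l$ with $y\in Y_i$ and $\sigma y\ne y$ lie in $U\Lambda+p\Lambda$ by Lemma~\ref{lem:monomial}. Together, the two families span $\Lambda/p\Lambda$ over $\OO_{L'}$. Hence
\begin{equation}\label{eq:two}
U\Lambda_0\subset p\Lambda,\qquad\Lambda\subset\Lambda_0+U\Lambda+p\Lambda.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\Lambda\subset\Lambda_0+U^m\Lambda\qquad\text{for all }m\ge0.
\end{equation}
This is clear for $m=0$. Assume it for $m$. Applying $U$ and using the first inclusion of \eqref{eq:two}, we get $U\Lambda\subset p\Lambda+U^{m+1}\Lambda$. The second inclusion then gives
\[
\Lambda\subset\Lambda_0+U^{m+1}\Lambda+p\Lambda.
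\]
By iteration, every element of $\Lambda$ has the form $\sum_{j\ge0}p^ja_j+U^{m+1}\bigl(\sum_{j\ge0}p^jb_j\bigr)$ with $a_j\in\Lambda_0$ and $b_j\in\Lambda$. The two series converge in $\Lambda_0$ and $\Lambda$, which are finitely generated over the complete rings $\OO_{L'}$ and $\OO_L$ respectively. This proves \eqref{eq:claim} for $m+1$.

Inverting $p$ in \eqref{eq:claim}, we find $E=\Lambda_0[1/p]+(\sigma-1)^mE$. Since $(\sigma-1)^mE\subset(\gamma_i-1)^mE$, the $L'$-subspaces $(\gamma_i-1)^mE$ have codimension at most $\dim_{L'}\Lambda_0[1/p]<\infty$ for all $m$. They form a decreasing sequence, which must therefore be stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Put $D=\DS(V)$. We show by induction on $i$ that $V\otimes B$ is acyclic for $G_i$ and that $D\otimes B$ is acyclic for $\g_i$. For $i=0$, each $V\otimes B_n\in\GC$ is acyclic for $G_0=H$ by \S\ref{sec:sen}, and $\g_0=0$.

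Let $1\le i\le d+1$, and let $B_n'\subset B_n$ be the subrepresentation of polynomials not involving $x_i$. Since $G_{i-1}$ and $\X_1,\dotsc,\X_{i-1}$ act trivially on $P_i$, we have
\begin{align*}
(V\otimes B)^{G_{i-1}}&=\bigcup_nE_n\otimes P_i,&E_n&=(V\otimes B_n')^{G_{i-1}},\\
(D\otimes B)^{\g_{i-1}}&=\bigcup_nD_n\otimes P_i,&D_n&=(D\otimes B_n')^{\g_{i-1}}.
\end{align*}
On $E_n\otimes P_i$ and $D_n\otimes P_i$ respectively, the operators $\gamma_i-1$ and $\X_i$ act as
\[
\bigl((\gamma_i-1)\otimes1-1\otimes(\gamma_i^{-1}-1)\bigr)\circ(1\otimes\gamma_i)\qquad\text{and}\qquad\X_i\otimes1-1\otimes(-\X_i).
\]
By \eqref{eq:action}, $\gamma_i^{-1}-1$ and $-\X_i$ are surjective and locally nilpotent on $P_i$. The operator $\gamma_i-1$ has finite descent on $E_n$ by Proposition~\ref{prop:descent}, and $\X_i$ has finite descent on $D_n$ because $\dim_{\kinf}D_n<\infty$. So both displayed operators are surjective by Lemma~\ref{lem:poly}, and Lemma~\ref{lem:step} completes the induction.

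Taking $i=d+1$ gives (ii). It also gives (i): the restriction from $\gk$ to the open subgroup $G_{d+1}$ is injective on cohomology, as its composite with corestriction is multiplication by the index.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the $\delta$-functors
\[
\mathcal{L}^q=\HH^q(\Ll,\DS(-)),\qquad\mathcal{G}^q=\kinf\otimes_K\Hc^q(\gk,-)
\]
from $\GC$ to $\kinf$-vector spaces. For $V\in\GC$, the inclusions $\qp\subset B_n$ give an inductive system of exact sequences in $\GC$
\[
0\to V\to V\otimes B_n\to Q_n\to0.
\]
Lie algebra cohomology of $\Ll$ commutes with increasing unions, since $\Ll$ is finite dimensional. So Theorem~\ref{thm:acyclic} and \eqref{eq:tensor} give
\begin{equation}\label{eq:limit}
\varinjlim_n\mathcal{L}^q(V\otimes B_n)=0=\varinjlim_n\mathcal{G}^q(V\otimes B_n)\qquad(q>0).
\end{equation}

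For $q>0$, the finite dimensional space $\mathcal{L}^q(V)$ therefore maps to zero in $\mathcal{L}^q(V\otimes B_n)$ for large $n$. Thus $\mathcal{L}^{\bullet}$ is effaceable, and hence universal \cite[Proposition~2.2.1]{Gro}. Consequently, the inverse of the isomorphism of Lemma~\ref{lem:zero} extends uniquely to a morphism of $\delta$-functors $\iota:\mathcal{L}^{\bullet}\to\mathcal{G}^{\bullet}$.

Let $\mathcal{F}$ be either $\mathcal{L}$ or $\mathcal{G}$, and let $q\ge0$. By \eqref{eq:limit}, the connecting homomorphisms induce isomorphisms
\[
\mathrm{coker}\Bigl(\varinjlim_n\mathcal{F}^q(V\otimes B_n)\to\varinjlim_n\mathcal{F}^q(Q_n)\Bigr)\cong\mathcal{F}^{q+1}(V),
\]
which are compatible with $\iota$. So if $\iota^q$ is bijective on all objects, the same holds for $\iota^{q+1}$. Since $\iota^0$ is bijective, $\iota$ is an isomorphism.
\end{proof}

\begin{rem}
By uniqueness, $\iota$ is the isomorphism constructed in \cite{Ohk}. Hyodo's dimension formula, which is an input there, now follows. Indeed, after rescaling $\X_{d+1}$, the Chevalley--Eilenberg complex of $\DS(\cp(n))=\kinf(n)$ is the direct sum over $0\le j\le d$ of the complexes
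\[
\wedge^j\kinf^d\xrightarrow{\ n-j\ }\wedge^j\kinf^d
\]
placed in degrees $j$ and $j+1$. Hence $\dim_K\Hc^q(\gk,\cp(n))$ equals $\binom{d}{n}$ if $0\le n\le d$ and $q\in\{n,n+1\}$, and is zero otherwise.
\end{rem}

\end{document}
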